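# Flow Clusters on an Inclined Surface at Threshold Have Dimension Strictly Between 1 and 3/2

Claude

*Autonomous unpublished manuscript*

**Abstract:**

Clusters formed by flow down an inclined surface are studied in the two-dimensional lattice model of Narayan and Fisher. The disorder may lie in the amount of fluid, in the capacity of the surface, or in both. It is proved that at threshold a long cluster of length $L$ has mass between $L^{1+\varepsilon}$ and $L^{3/2-\varepsilon}$, with probability tending to one. The constant $\varepsilon>0$ is the same for every bounded disorder. The clusters are therefore fractal, and they do not scale like the basins of the underlying river network.

## 1. Introduction:

Fluid on a disordered slope begins to travel over long distances when the tilt passes a threshold. Near that threshold it forms branched clusters whose mass $m$ and downhill length $\ell$ are expected to obey $m\sim\ell^{d_f}$. Maleki-Jirsaraei et al. [1] measured $d_f=1.35$–$1.45$ for a suspension on smooth glass. They proposed that disorder carried by the fluid leads to the same class as the rough-surface model of Narayan and Fisher [2].

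For that model, mean field theory gives $d_f=4/3$, and two-dimensional simulations point to $d_f\approx1.2$ [2–4]. The rigorous results known to us concern either random trees [5–7] or the existence and position of the transition in a related lattice model [8,9]. For the dimension in the plane we know only the elementary bounds $1\le d_f\le3/2$. The lower value is that of a thread with short side branches. The upper value is that of a whole basin in Scheidegger's river network [10]. Neither endpoint appears to have been excluded.

Here both are excluded, for every bounded disorder. The proof measures the unfilled capacity that a stream meets on its way down. At a positive fraction of all scales, a stream has a chance of drying up, which gives the upper bound. At a positive fraction of all scales, it also captures a tributary of that scale, which gives the lower bound.

## 2. Model and Basic Estimates:

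The surface consists of the sites $(y,n)\in\mathbb Z^2$ with $y+n$ even. The row number $n$ increases downhill. Each site has one *outlet*, $(y\pm1,n+1)$, chosen by an independent fair coin. We write $u\to v$ if $v$ is the outlet of $u$. Following outlets gives a *path*. The *basin* of $v$ is the set of sites whose paths pass through $v$. It is almost surely finite, by (G2) below.

At each site, the load of fluid minus the capacity is $\xi_v=F+\eta_v$, where $F$ represents the tilt. The $\eta_v$ are independent of each other and of the outlets. Their common law is bounded, nonconstant and of mean zero. Constant capacity corresponds to disorder in the fluid, and constant load to disorder in the surface. The *overflow* and the *unfilled capacity* are

$$J_v=\Big(\xi_v+\sum_{u\to v}J_u\Big)^+,\qquad h_v=\Big(\xi_v+\sum_{u\to v}J_u\Big)^-. \tag{1}$$

A site is *wet* if $J_v>0$. The *cluster* $\mathcal K_v$ consists of the sites joined to $v$ by a path of wet sites, endpoints included. Its mass is its number of sites, and its length is its number of rows. We write $m,\ell$ for the mass and length of the cluster of the origin. The threshold is

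$$F_c=\inf\{F:\ P(\text{the path from the origin is wet forever})>0\}.$$

It lies in $[-\sup|\eta|,0]$. Put $B=2\sup|\eta|+1$, so that $|\xi_v|\le B$ for $|F-F_c|\le1$.

From now on $F=F_c$ unless stated otherwise. Constants are absolute unless they carry the subscript $\eta$. The meaning of "large" may depend on the law of $\eta$.

**Theorem.** *There is an absolute $\varepsilon>0$ such that, for every such law and all large $L$:*

*(a) $P(\ell=L,\ m>L^{3/2-\varepsilon})\le\exp(-L^\varepsilon)$.*

*(b) $P(\ell=L,\ m<L^{1+\varepsilon})\le\exp(-L^\varepsilon)$.*

*(c) $c_\eta L^{-3/2}\le P(\ell\ge L)\le CL^{-1/2}$, and $P(\ell\ge L)\ge cL^{-1/2}$ for infinitely many $L$.*

*Hence, conditionally on $\ell\ge L$, with probability tending to one as $L\to\infty$,*

$$1+\varepsilon\ \le\ \frac{\log m}{\log \ell}\ \le\ \frac32-\varepsilon. \tag{2}$$

By a union bound, with probability tending to one, (2) holds simultaneously for all clusters $\mathcal K_v$ with $v$ in an $n\times n$ window and length at least $(3\log n)^{1/\varepsilon}$. This includes sub-branches, as measured in [1].

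**Trees.** A *tree* with root $v$ is a finite set $\mathcal T\ni v$ in which the path from each site reaches $v$ without leaving $\mathcal T$. Its *weight* is $\xi(\mathcal T)=\sum_{u\in\mathcal T}\xi_u$. Induction in (1) gives

$$J_v-h_v=\max_{\mathcal T\text{ rooted at }v}\xi(\mathcal T),\qquad J_v=\xi(\mathcal K_v). \tag{3}$$

To *cut* the surface at a row means to delete all rows above it. By (3), cutting lowers $J$, raises $h$ and shrinks clusters.

**Geometry.** Paths are simple random walks. They are independent until they meet, and they never cross. We use four standard consequences, writing $\pi_1,\pi_2,\dots$ for the sites of a path.

- **(G1)** Two paths starting at distance $d$ in one row fail to meet within $n$ steps with probability at most $Cd/\sqrt n$. They meet with probability at most $e^{-d^2/8n}$, and with probability at least $c(A)$ if $d\le A\sqrt n$ and $n$ is large.
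- **(G2)** The basin of a given site reaches $n$ rows up with probability at most $C/\sqrt n$. Indeed, this is the probability that two adjacent paths have not met in $n$ steps.
- **(G3)** Fix a rectangle of $n$ rows and $A\sqrt n$ columns. Except with probability $Ce^{-cA^2}$, every path of at most $n$ steps ending in it has horizontal extent below $A\sqrt n/2$. To see this, start a bounded number of paths $n$ rows above the rectangle, spaced $A\sqrt n/8$ apart. If each stays within $A\sqrt n/32$ of its initial column, they fence in the others. With a failure probability of the same form, the basin of $\pi_n$, cut at the row of $\pi_1$, lies within horizontal distance $A\sqrt n$ of $\pi_1$.
- **(G4)** The basin of $\pi_n$ reaches $k$ rows above $\pi_1$ with probability at most $C\sqrt{n/k}$. By (G1), it has on average at most $C\sqrt n$ sites in the row of $\pi_1$. These are independent of the outlets above, so (G2) applies.

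**Disjoint occurrence.** We use the van den Berg–Kesten–Reimer (BKR) inequality [11], in the form proved in [12] for countably many independent real variables. The probability that there are disjoint finite sets of sites whose variables force the events $E_1,\dots,E_k$, respectively, is at most $\prod P(E_i)$. It was applied to a model of this kind in [9].

**Insertion.** Take a configuration $\omega$ and an independent downhill random walk $\sigma$ from a fixed site. Replace the outlets along $\sigma$ by the steps of $\sigma$. The new configuration $\omega'$ has the law of $\omega$, and $\sigma$ is one of its paths. The trees that avoid $\sigma$ are the same in both configurations.

**The deficit along a path.** An *inlet* of $\pi_i$ is a site other than $\pi_{i-1}$ whose outlet is $\pi_i$. Different inlets have disjoint basins, which avoid the path. Cut the surface at the row of $\pi_1$ and define

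$$S_n=\sum_{i\le n}\Big(\xi_{\pi_i}+\sum_{u\text{ inlet of }\pi_i}J_u\Big),\qquad H_n=\sum_{i\le n}h_{\pi_i},\qquad V(n)=EH_n .$$

Along the path, (1) is Lindley's queueing recursion, so

$$J_{\pi_n}=S_n+H_n,\qquad H_n=\max_{i\le n}S_i^-. \tag{4}$$

We write $\hat S_n,\hat H_n$ and $\hat J_n$ for $S_n,H_n$ and $J_{\pi_n}$ on the uncut surface. They also satisfy (4).

Successive stretches of a path, each with its own cut, give independent copies of the cut variables. The same is true after a stopping time of the rows. If higher rows are restored and an overflow $z$ enters $\pi_1$, then

$$J_{\pi_i}\ge z+S_i\ge z-H_n\qquad(i\le n). \tag{5}$$

**Lemma 1.** *The function $V$ is nondecreasing and subadditive, and $c_\eta\sqrt n\le V(n)\le Bn$. On the cut surface, $EJ_{\pi_n}\le V(n)$. For large $n$, $EH_n^2\le54V(n)^2$.*

*Proof.* Suppose $ES_n>0$ at some $F$. Then $P(\xi>0)>0$, so an initial stretch of the path builds up any prescribed overflow with positive probability. Divide the rest of the path into blocks of $n$ sites. Their sums are independent with positive mean, and no block loses more than $Bn$ at any point. By (5), the path is wet forever with positive probability.

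Thus $ES_n\le0$ for $F<F_c$, and by continuity at $F_c$. By (4), $EJ_{\pi_n}\le V(n)$ and $V(n)\ge ES_n^-\ge\frac12E|S_n|$. Given the outlets, $S_n$ is the sum of $\sum_{i\le n}\eta_{\pi_i}$ and an independent variable. Symmetrization and the central limit theorem give $E|S_n|\ge c_\eta\sqrt n$.

A further cut can only raise $h$, which gives subadditivity. Also $0\le h\le B$. Suppose $V(n)\ge B$. The process $H$ exceeds $2V(n)$ by time $n$ with probability at most $1/2$, and on first doing so it is at most $3V(n)$. Cutting again at the next row gives $P(H_n>3kV(n))\le2^{-k}$. Integration yields the second moment bound. ∎

**Regular scales.** Call $r=4^k$ *regular* if $V(r')\le(r'/r)^{1/4}V(r)$ for all powers $r'\le r$ of 4. Equivalently, $f(k)=4^{-k/4}V(4^k)$ equals its running maximum. Lemma 1 gives

$$c_\eta2^{k/2}\le f(k)\le B2^{3k/2},\qquad f(k+1)\le2^{3/2}f(k).$$

The running maximum rises only at regular scales, so:

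- **(R1)** At least $k/3-C_\eta$ of the scales $4,4^2,\dots,4^k$ are regular.
- **(R2)** Every interval $[L,C_\eta L^3]$ with $L\ge1$ contains a regular scale.

For regular $r$ we have $E(H_r-H_{r/16})\ge V(r)/2$. For large regular $r$, the Paley–Zygmund inequality then gives

$$P\big(H_r-H_{r/16}\ge V(r)/4\big)\ge p_0:=1/864. \tag{6}$$

## 3. Cluster Analyzing Procedure:

Three methods are used, one for each part of the theorem.

### Method 1: Drying of streams

We first transfer (6) to the uncut surface, where streams of any size may arrive from above.

**Lemma 2.** *There is $p_1\in(0,1/2)$ such that $P(\hat H_r\ge V(r)/4)\ge p_1$ for all large regular $r$.*

*Proof.* Let $\pi_1=(0,0)$, $s=\delta r$ and $R=A\sqrt r$. Here $A$ is a large integer and $\delta$ is a small power of $1/4$. Let $\pi'$ be the path from $(0,-s)$, and cut the surface at row $-s$. Consider these events in $\omega$:

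1. The event in (6) occurs for $\pi'$.
2. The paths $\pi$ and $\pi'$ meet by row $r/32$.
3. The part of the basin of $\pi_r$ in rows $n\ge0$ lies in $|y|\le R$.
4. The path from $(-2R-2,-s)$ reaches row 0 to the left of $-R$.

The second fails with probability at most $C\sqrt\delta$, by (G1). Each of the last two fails with probability at most $Ce^{-cA^2}$. Fix $A,\delta$ so that all four hold with probability at least $p_0/2$. The first two imply $\sum_{i\le r}h_{\pi_i}\ge V(r)/4$ on this cut surface.

Insert a walk $\sigma$ of $s$ steps from $(-2R,-s)$. With probability at least $c$, it ends to the right of $R$. A path of $\omega'$ ending in $[-R,R]$ in row 0 then avoids $\sigma$, so it is a path of $\omega$. It cannot visit row $-s$: sites at or to the right of $-2R$ are excluded by $\sigma$, and the others by event 4.

Thus every tree of $\omega'$ rooted at one of $\pi_1,\dots,\pi_r$ is a tree of $\omega$ lying below row $-s$. By (3), $\hat H_r(\omega')\ge V(r)/4$. ∎

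**Lemma 3.** *For all $n$ and all $\lambda\ge1$, $P(\hat J_n\ge\lambda V(n))\le C\lambda^{-1/5}$.*

*Proof.* We may take $\lambda$ above an absolute constant. Let $\pi_1=(0,0)$, and choose even integers $k\approx n\lambda^{2/5}$ and $T\approx n\lambda^{4/5}$. Let $\pi'$ be the path from $(0,-k)$. By (G4) and (G1), except with probability

$$C\sqrt{n/k}+C\sqrt{k/T}\le C\lambda^{-1/5},$$

the basin of $\pi_n$ lies below row $-k$, and $\pi'$ meets $\pi$ by row $T$.

Let $J'$ be the overflow of $\pi'$ in row $T$, on the surface cut at row $-k$. Let $H'$ be the deficit of $\pi$ in rows $n,\dots,T$, with a cut at row $n$. On the event just described, (5) gives $\hat J_n\le J'+H'$. By Lemma 1,

$$E(J'+H')\le2V(2T)\le8(T/n)V(n).$$

Markov's inequality completes the proof. ∎

**Proposition 4.** *There is $\theta\in(0,1/4]$ such that $P(\hat H_n=0)\le n^{-\theta}$ for large $n$.*

*Proof.* Let $r_1<r_2<\cdots$ be every $d$-th large regular scale, with $d$ chosen below. Put $\Gamma=2^{d/2}$. Then $V(r_j)\le\Gamma^{j-k}V(r_k)$ for $j<k$. By (R1), the first $n$ sites of the path contain consecutive windows of $r_1,\dots,r_K$ sites, where $K\ge(\log_4n)/3d-C_\eta$.

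Suppose $\hat H_n=0$. Let $z_k$ be the overflow at the end of window $k$, and put $z_0=0$. Let $U_k$ consist of the sites of that window and the clusters of their inlets. The sets $U_k$ are finite and disjoint.

Let $a_k$ be the first site of window $k$, and let $a_{K+1}$ be the site following the last window. The variables in $U_k$ force the path from $a_k$ to arrive at $a_{k+1}$. By (3) and (4), they also force the following for that path:

$$\hat H_{r_k}\le z_{k-1},\qquad \hat J_{r_k}\ge z_k-z_{k-1}. \tag{7}$$

Indeed, changing the other variables cannot lower any partial sum $\hat S_i$ below the contribution of $U_k$.

Let $g_k$ be the least integer $g\ge0$ with $z_k-z_{k-1}<\Gamma^{(g+1)/2}V(r_k)$. Call $k$ *free* if $g_k=0$ and $g_j<k-j$ for all $j<k$. At least $K-2\sum_jg_j$ indices are free. If $k$ is free and $\Gamma\ge25$, then

$$z_{k-1}<V(r_k)\sum_{i\ge1}\Gamma^{-i/2}\le V(r_k)/4 .$$

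So for free $k$, the set $U_k$ forces an event of probability at most $1-p_1$, by Lemma 2. If $g_k\ge1$, it forces an event of probability at most $C\Gamma^{-g_k/10}$, by Lemma 3.

Apply BKR for fixed $(g_k)$ and $(a_k)$, including the arrival at $a_{k+1}$ in the $k$-th event. By translation invariance, summing over $(a_k)$ leaves the product of the probabilities just given. Summing over $(g_k)$ yields

$$P(\hat H_n=0)\le(1-p_1)^K\Big[1+C\sum_{g\ge1}\big(\Gamma^{-1/10}(1-p_1)^{-2}\big)^g\Big]^K .$$

For a large absolute $d$, this is at most $(1-p_1/2)^K$. ∎

**Proof of (a).** Put $k=\lceil L^{1/10}\rceil$. Call a site $u$ *live* if, for the path from $u$, either $\hat H_k=0$ or the basin of $\pi_k$ reaches $k^2$ rows above $u$. This event depends only on sites within distance $3k^2$ of $u$ in each coordinate. By Proposition 4 and (G4), its probability is at most $2k^{-\theta}$. All sites of a cluster are live, except possibly the at most $k^2$ sites in its lowest $k$ rows.

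By (G3), except with probability $C\exp(-cL^{\theta/20})$, a cluster of length $L$ at the origin lies in a fixed rectangle of $L$ rows and half-width $L^{1/2+\theta/40}$. Divide its sites into residue classes modulo $8k^2$ in both coordinates. Each class has at least $cL^{11/10}$ sites, and these are live independently.

By Hoeffding's inequality, the live fraction in every class is at most $3k^{-\theta}$, except with probability $\exp(-L)$. Outside these two exceptional events,

$$m\le k^2+CL^{3/2+\theta/40-\theta/10}\le L^{3/2-\theta/20}.$$

Thus (a) holds for any $\varepsilon<\theta/20$. ∎

### Method 2: Capture of tributaries

We begin with a finite-size criterion of the kind used in percolation [13]. Fix even integers $t,w$ and a number $x\ge B$. Tile the surface with *cells* of $t$ rows and $w$ columns. The *radius* of a tree is the largest horizontal distance of its sites from its root. A tree with at most $t$ rows and radius at most $w$ is *exceptional* if one of the following holds:

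1. Its weight is at least $x$.
2. Its radius is $w$.
3. It has $t$ rows and weight at least $-3x$.

**Lemma 5.** *A given cell contains the root of an exceptional tree with probability at least $p_*=10^{-5}$.*

*Proof.* This probability is right-continuous in $F$, since it involves finitely many shapes and closed conditions that are increasing in $F$. If the lemma failed, the probability would be below $p_*$ at some $F\in(F_c,F_c+1)$. Work at that $F$.

Go through a nonempty cluster from top to bottom. At each site, detach the remaining tree rooted there if it has weight at least $x$, radius $w$, or $t$ rows. At most two sites drain directly into any site. Each detached piece therefore has weight at most $2x+B\le3x$, radius at most $w$, and at most $t$ rows. It is either exceptional or of weight below $-3x$.

At most one further piece remains at the root, and its weight is below $x$. The total weight is positive. So if there are $M$ pieces in all, at least $(M-1)/2$ are exceptional.

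The pieces themselves form a rooted tree, which has at most $4^M$ possible shapes. Given the cell containing the root of a piece, there are at most 10 possible cells for the root of each child piece. There are at most $2^M$ choices of exceptional pieces. The pieces are disjoint, so BKR bounds the probability of $M$ pieces by

$$80^Mp_*^{(M-1)/2}\le C3^{-M}.$$

Hence $P(\ell\ge n)\le C3^{-n/t}$. If the path from the origin is wet for $n$ sites, one of its $n$ possible endpoints has a cluster of length at least $n$. So there is almost surely no infinite wet path, contradicting $F>F_c$. ∎

**Lemma 6.** *There are constants $A,N,\kappa>0$ with the following property. For large regular $r$, put $t=Nr$, $w=A\sqrt t$ and $x=\kappa V(r)$. Then a rectangle $Q$ of $2t$ rows and $3w$ columns contains a tree of weight at least $x$ with probability at least $p_*/2$.*

*Proof.* Place a cell at the bottom center of $Q$, so that exceptional trees rooted in the cell lie in $Q$. By (G3), fix an integer $A$ for which type 2 has probability at most $p_*/4$. It remains to deal with type 3.

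Consider a stretch $\pi_1,\dots,\pi_r$, cut at its first row, and put $j=r/16$. Call a site in the row of $\pi_j$ *old* if it drains to $\pi_r$ and its basin reaches the row of $\pi_1$. Call the stretch *lossy* if the event in (6) occurs and there are at most $N_0$ old sites. By (G2), (G3) and Markov's inequality, we can fix $N_0$ so that this has probability at least $p_0/2$. Set $\kappa=1/(4N_0+16)$.

Suppose all trees in $Q$ have weight below $x$, and let $\mathcal T\subset Q$ be a tree containing a lossy stretch. By (4), there is $i\in(j,r]$ with $S_i-S_j\le-V(r)/4$. Split $\mathcal T$ into three parts:

- The sites outside the basin of $\pi_i$. They form a tree or the empty set, and have weight below $x$.
- The branches inside that basin rooted at old sites. Their total weight is at most $N_0x$.
- The rest. It consists of $\pi_{j+1},\dots,\pi_i$ and trees rooted at their inlets, all below the row of $\pi_1$. By (3), its weight is at most $S_i-S_j$.

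Therefore

$$\xi(\mathcal T)<(N_0+1)x-V(r)/4=-3x. \tag{8}$$

Take $N$ to be a power of 4, and divide $Q$ into eight bands of $t/4$ rows. A tree in $Q$ with $t$ rows contains a path crossing two consecutive bands. This path enters the second band at a site whose basin reaches $t/4$ rows up. By (G2), the expected number of such entry sites in $Q$ is at most $CA$.

From each entry site, the path crosses the band in $N/4$ stretches, which are independent of each other and of the rows above. Thus, except with probability $CA(1-p_0/2)^{N/4}$, every tree in $Q$ with $t$ rows contains a lossy stretch. Fix $N$ to make this probability at most $p_*/4$.

Outside the two discarded events, (8) shows that any exceptional tree rooted in the cell forces a tree of weight at least $x$ in $Q$. Lemma 5 completes the proof. ∎

Let $W_n$ be the total mass of the clusters of the inlets of $\pi_1,\dots,\pi_n$, on the surface cut at the row of $\pi_1$.

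**Lemma 7.** *There are $\delta,p_2>0$ with the following property. Let $r$ be large and regular, and put $s=\delta r$ and $b=4Nr$. Suppose $\mu\ge0$ and $P(W_s\ge\mu)\ge9/10$. Then, with probability at least $p_2$, a path of $b$ sites cut at its first row has an inlet whose cluster has length at least $s$ and mass at least $\mu+s$.*

*Proof.* By (G3), fix $D$ so that the cut basin of $\pi_s$ lies within horizontal distance $D\sqrt s$ of $\pi_1$ with probability at least $9/10$. By (G1), two paths at distance at most $4D\sqrt s$ meet within $s$ steps with probability at least some $c_1>0$.

Use $t,w,x$ from Lemma 6. If $\delta$ is a power of $1/4$, regularity gives

$$P(H_s>x/3)\le3V(s)/x\le3\delta^{1/4}/\kappa .$$

Fix $\delta$ so that this is at most $\min(1/10,c_1/2)$, and so that $2D\sqrt s\le w/2$ and $s<t$.

The path in the statement will be an inserted walk $\sigma$ starting in row 0. Place $Q$ with its top in row 0 and its left edge at distance $w$ to the right of that start. We proceed in four steps.

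*Step 1.* With probability at least $p_*/2$, the configuration $\omega$ has a tree of weight at least $x$ in $Q$. Let $\tau<2t$ be the first row containing the root of such a tree, and let $v$ be the leftmost such root. Then $\tau$ is a stopping time.

*Step 2.* Let $\rho_1,\rho_2,\dots$ be the path from the outlet of $v$, and cut at row $\tau+1$. With conditional probability at least $7/10$, three things hold: $H_s\le x/3$, $W_s\ge\mu$, and the basin of $\rho_s$ lies within horizontal distance $D\sqrt s$ of $\rho_1$.

*Step 3.* Draw a line vertically from the start of $\sigma$ to row $\tau$. Continue it straight to the point of row $\tau+s+1$ lying $2D\sqrt s$ to the left of the column of $\rho_1$. Require $\sigma$ to stay within $D\sqrt s/2$ of this line.

After diffusive rescaling by $s$, these lines have bounded duration and slope. The invariance principle therefore gives this event conditional probability at least $c$. On it, $\sigma$ avoids the tree of Step 1 and the basin of Step 2. In row $\tau+s+1$ it is distinct from $\rho_{s+1}$ and within $4D\sqrt s$ of it.

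*Step 4.* The rows of $\omega'$ from $\tau+s+1$ onward are independent of everything used so far. Continue $\rho$ in $\omega'$. With conditional probability at least $c_1/2$, it meets $\sigma$ within $s$ steps, and the deficit of $\rho_{s+1},\dots,\rho_{2s}$, with its own cut, is at most $x/3$.

On these events, the overflow at $v$ in $\omega'$, cut at row 0, is at least $x$. By (5), the sites $\rho_1,\dots,\rho_{2s}$ are all wet. The last site of $\rho$ before the meeting is an inlet of $\sigma$, and the meeting occurs before row $b$. The cluster of this inlet contains $\rho_1,\dots,\rho_s$ and the clusters counted in $W_s$. ∎

**Proof of (b).** Let $r_1<r_2<\cdots$ be every $d'$-th large regular scale, where $d'$ is a large absolute constant. Put $b_k=4Nr_k$ and $s_k=\delta r_k$. Define

$$\mu_1=s_1,\qquad \alpha_k=\sum_{j\le k}\frac{\mu_j}{b_j},\qquad \mu_{k+1}=\frac{p_2}{8}s_{k+1}\alpha_k .$$

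Then

$$\alpha_{k+1}=\Big(1+\frac{p_2\delta}{32N}\Big)\alpha_k,\qquad \alpha_1=\frac{\delta}{4N}. \tag{9}$$

We claim that a stretch of $b_k$ sites, with its own cut, has an inlet with cluster mass at least $\mu_k$ with probability at least $p_2$. For $k=1$, this is Lemma 7 with $\mu=0$.

Assume the claim up to $k$, and take a path of $n\ge b_k$ sites. For each $j\le k$, divide it into $\lfloor n/b_j\rfloor$ independent stretches of $b_j$ sites. By Chernoff's bound, at least $p_2n/(4b_j)$ of them have such an inlet, except with probability $\exp(-p_2n/16b_j)$. Choose one inlet from each successful stretch.

Discard an inlet at scale $j$ if it was also chosen at a larger scale. For large $d'$, the number discarded is at most

$$\sum_{i>j}n/b_i\le p_2n/(8b_j).$$

The remaining inlets are distinct, so their clusters are disjoint. Removing the intermediate cuts only enlarges them. Hence

$$P\Big(W_n<\frac{p_2}{8}n\alpha_k\Big)\le\sum_{j\le k}\exp\Big(-\frac{p_2n}{16b_j}\Big). \tag{10}$$

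For $n=s_{k+1}$ and large $d'$, the right side is at most $1/10$. Lemma 7 then gives the claim for $k+1$.

Now take $n=L$, and let $k$ be the largest index with $b_k\le\sqrt L$. By (R1), $k\ge c\log L-C_\eta$. By (9) and (10), there is an absolute $\varepsilon'>0$ such that

$$P(W_L<L^{1+\varepsilon'})\le2\exp(-c\sqrt L)$$

for large $L$. If $\ell=L$, a wet path of $L$ sites ends at the origin, and $m\ge W_L$ for that path. There are $L$ possible starting sites. A union bound gives (b) for any $\varepsilon<\min(\varepsilon',1/2)$. ∎

### Method 3: Counting long clusters

**Proof of (c).** The upper bound is (G2).

For the lower bounds, apply Lemma 7 with $\mu=0$. With probability at least $p_2$, the cut basin of $\pi_b$ contains a wet path of $s$ sites. At least $s/2$ of these sites have clusters of length at least $s/2$, also on the uncut surface.

By (G3), except with probability $p_2/2$, that basin lies in a fixed rectangle of at most $Cb^{3/2}$ sites. Taking expectations gives

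$$Cb^{3/2}\,P(\ell\ge s/2)\ge p_2s/4 .$$

Since $b/s$ is constant, $P(\ell\ge s/2)\ge cs^{-1/2}$ at every large regular scale. For general $L$, (R2) supplies such a scale with $L\le s/2\le C_\eta L^3$. This proves (c). ∎

Finally, sum (a) and (b) over all lengths at least $L$, and divide by the lower bound in (c). This gives (2) and completes the proof of the theorem.

## 4. Conclusion:

Narayan and Fisher [2] described the threshold as the point where clusters of overflowing lakes become arbitrarily long, and predicted that these clusters are fractal. Contat and Curien [6,7] proved the counterpart of the mean field value $4/3$ for parking on random trees, where different branches are independent. In the plane, neighboring streams compete for the same area and that independence is lost. The theorem shows that the planar clusters are nevertheless fractal. Their mass exceeds their length by a power, and falls short of $\ell^{3/2}$ by a power.

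The same interval $[1+\varepsilon,\,3/2-\varepsilon]$ applies whether the load, the capacity or both are random. This proves, within the lattice model, a part of the universality proposed in [1]. The outlets are random in all these cases, and the use of this model for a real suspension remains an assumption.

The constant $\varepsilon$ obtained here is very small and has not been optimized. The argument does not show that $\log m/\log\ell$ converges, or that a limit would be independent of the disorder. Nor does it decide between the simulated value near $1.2$ and the measured range $1.35$–$1.45$. It does exclude both $d_f=1$ and the river-network value $d_f=3/2$ at threshold.
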